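# The Capacity Cost of Channel Uncertainty in Ultra Wideband Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of a multipath channel tends to the infinite bandwidth AWGN capacity as the bandwidth $W$ grows. We determine the speed of this convergence, over all signals that meet an average power constraint. For $L$ Rayleigh paths of equal power with random delays, and for every scaling of $L$ with $W$, the gap is asymptotically equal to that of the better of two modulations: direct sequence spread spectrum with duty cycle, and frequency shift keying with duty cycle. The optimal modulation changes when $L$ is of order $W(\log\log W)^3/\log^2W$. Beyond this point the relative gap is asymptotic to $(\log\log W)^2/\log W$, whatever the number of paths. For arbitrary path powers and delays we show that the number of significant paths determines the gap up to logarithmic factors, and that no signal improves on the gap of spread spectrum by more than a factor $O(\log W)$.

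## I. Introduction

This paper asks how much capacity a very wide channel loses because the receiver does not know it, and which signals lose the least. With received power $P$ and noise density $N_0$, the infinite bandwidth capacity is $C_{\rm AWGN}=P/N_0$ nats per second. *Kennedy* [2] and *Gallager* [3] reached this limit on fading channels by frequency shift keying (FSK) with duty cycle, and *Telatar & Tse* [4] did so for any number of paths. Spreading signals that are sent continuously fail when the paths are many [4]–[6].

*Porrat, Tse & Nacu* [1] let the number of paths $L$ grow with the bandwidth $W$. They showed that direct sequence spread spectrum (DSSS) with duty cycle reaches the limit if $L/W\to0$ and the delays are known, or if $L\log W/W\to0$ and they are not. They expected the number of significant paths to take the place of $L$ when the powers are unequal. Later work treated general spreading signals [7], training schemes [8], and signals of limited peakiness [9], [10]. These results concern particular families of signals. To our knowledge, the dependence of the capacity itself on $L$ and $W$ has remained open.

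The difficulty can be seen from a single burst of energy $E$, measured in units of $N_0$, that is spread over the $n$ dimensions of a coherence period. The fraction of $C_{\rm AWGN}$ that it loses is roughly
$$\frac{L\log(n/L)}{E}+\frac En .$$
The first term counts what the receiver learns about the channel, and the second is the cost of finite bandwidth. Balancing them gives $\sqrt{(L/n)\log(n/L)}$. A transmitter can lower the first term by using a sub-band, a comb or a few tones, and it can hop so that its average spectrum stays flat. FSK shows that this sometimes pays. A converse has to account for all such strategies and their mixtures.

We prove two theorems. For paths of equal power with random delays, no strategy improves on the better of DSSS and FSK, even in the leading constant of the gap. For arbitrary powers and delays, the gap is governed by the number of significant paths. This confirms the expectation of [1] at the level of capacity.

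The closest converses concern channels made of independent narrow bands. *Verdú* [11] showed that the noncoherent wideband slope is zero. *Zheng, Tse & Médard* [12] and *Ray, Médard & Zheng* [13] found the exponent of the gap when the coherence length is a power of the inverse SNR. They also studied memoryless fading, as did *Rezki, Haccoun & Gagnon* [14]. In those models each band has its own fading coefficients. Here every path affects every frequency, and with unknown delays the frequency response is not jointly Gaussian. The low SNR bounds for correlated fading in [15], [16] impose a peak constraint, which we do not.

Our converse is a form of the duality method [17]. It shows that any signal that avoids learning the channel can be detected at the output, and detectability costs rate. The simplest detector we use is the energy test familiar from covert communication [18]. Two others are built from Maurey's sampling argument [19] and from the fingerprint method of *Kleitman & Winston* [20].

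Section II gives the model, Section III states the results and Section IV discusses them. Section V turns detectors into capacity bounds, and Section VI treats the two modulations. Sections VII and VIII prove the theorems.

## II. Channel Model and Signal Modulations

We use the cyclic block fading model of [1], in complex baseband as in [4]. The coherence time $T_c$, the delay spread $T_d\le T_c$ and $\rho=PT_c/N_0$ are fixed. Logarithms are natural. Put
$$n=\lfloor WT_c\rfloor,\qquad M=\lfloor WT_d\rfloor,\qquad \ell=\log n,\qquad \omega=e^{2\pi i/n}.$$
Thus $\beta n\le M\le n$ for a constant $\beta>0$. After a unitary Fourier transform, one coherence period is
$$Y_k=H_kX_k+Z_k,\qquad H_k=\sum_{l=1}^LG_l\,\omega^{-kD_l},\qquad k\in\mathbb Z_n .$$
The $Z_k$ are IID $\mathcal{CN}(0,1)$. The gains $G_l\sim\mathcal{CN}(0,\sigma_l^2)$ are independent, with $\sigma_1^2\ge\dots\ge\sigma_L^2$ and $\sum_l\sigma_l^2=1$. The delays $D_l$ are distinct elements of $\{0,\dots,M-1\}$, independent of the gains. The channel is drawn afresh in each period, and the transmitter does not know it. Given $D$, each $H_k$ is $\mathcal{CN}(0,1)$.

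The delays are *scattered* if they are uniform over all tuples of distinct values. The *uniform channel* has scattered delays and $\sigma_l^2=1/L$, as in [1]. For this channel we regard $D$ as a set.

The receiver never knows the gains. Its side information $S$ is either $D$ (known delays) or a constant (unknown delays). The capacity is $(1-\Delta)C_{\rm AWGN}$, where
$$\Delta=1-\frac1\rho\,\sup_{\mathbb E\|X\|^2\le\rho}I(X;Y\mid S).$$

### A. Direct Sequence Spread Spectrum Signals

Fix a burst energy $E\ge\rho$. With probability $\theta=\rho/E$ the period is active and the $X_k$ are IID $\mathcal{CN}(0,E/n)$. Otherwise $X=0$. An active signal is also IID in time. Let $\Delta_{\rm SS}(E)=1-I(X;Y|S)/\rho$ for this input, and let $\Delta_{\rm SS}=\inf_E\Delta_{\rm SS}(E)$.

Unlike [1], we do not announce the active periods to the receiver. Announcing them would increase $\Delta_{\rm SS}(E)$ by at most $\log(eE/\rho)/E$.

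### B. FSK Signals

Fix $A\ge\rho$. With probability $\rho/A$, one uniformly chosen frequency carries energy $A$. Otherwise $X=0$. The relative gap, minimized over $A$, is $\Delta_{\rm FSK}$.

## III. Summary of the Results

**Theorem 1.** Consider the uniform channel, with known or unknown delays. Let $W\to\infty$, with any $L=L(W)$ between $1$ and $M$.

*Part 1.* The better of the two modulations is optimal:
$$\Delta=(1+o(1))\min\{\Delta_{\rm SS},\Delta_{\rm FSK}\}.$$

*Part 2.* For some $\gamma=\gamma(W)\in[\frac12,\sqrt6]$,
$$\Delta=(1+o(1))\min\left\{\gamma\sqrt{\frac Ln\log\frac{en}L},\ \frac{(\log\log n)^2}{\log n}\right\}.$$
If $L\to\infty$, one may take $\gamma=\sqrt2$ for known delays and $\gamma\in[\sqrt3,\sqrt6]$ for unknown delays.

Section VII contains the proof. For the second theorem, let $R(N)=\sum_{l>N}\sigma_l^2$ be the power outside the $N$ strongest paths, for $0\le N\le L$.

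**Theorem 2.**

*Part 1.* Let $n\ge n_0(\rho)$. For any powers and any distribution of the delays, known or unknown,
$$\frac1{101}\min\left\{\frac1\ell,\ \min_N\Big[R(N)+\sqrt{\tfrac N{n\ell}}\Big]\right\}\le\Delta\le\Delta_{\rm SS}\le\min_N\Big[R(N)+3\sqrt{\tfrac{N\ell}n}\Big].$$
In particular, $\Delta\ge\Delta_{\rm SS}/(303\log n)$.

*Part 2.* Let the delays be scattered and known, with $L\le M/2$ and any powers. Suppose that
$$\Gamma:=\inf_{E\ge\rho}\Big[\frac1E\sum_l\log(1+\sigma_l^2E)+\frac En\Big]=o(1/\ell).$$
Then $\Delta=(1+o(1))\Delta_{\rm SS}$ and $(\frac13-o(1))\Gamma\le\Delta\le\Gamma$.

Section VIII contains the proof.

## IV. Discussion

### A. The Transition Between the Modulations

The two terms in Theorem 1 meet at
$$L^*\sim\frac{n(\log\log n)^3}{2\gamma^2\log^2n}.$$
Below $L^*$, peakiness in time is all that is needed. Above $L^*$, single tones are optimal, and the leading term of the gap depends neither on $L$ nor on knowledge of the delays. In the range $L^*\ll L\ll n$, spread spectrum still converges to $C_{\rm AWGN}$, but more slowly than FSK. Hybrid signals never improve the leading term.

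### B. The Number of Significant Paths

By Theorem 2, up to logarithmic factors, a relative gap $\delta$ is attainable exactly when $\delta^2n$ paths carry all but a fraction $\delta$ of the power. This holds even if the delays are clustered or periodic.

For known scattered delays, Part 2 removes the logarithms. For example, if $\sigma_l^2\propto l^{-\alpha}$ for $l\le M/2$, with $\alpha>1$, then $\Delta$ has exact order $W^{-(\alpha-1)/(2\alpha-1)}$.

The factor $\log n$ in Part 1 is nearly sharp. For the uniform channel with $L=M$, the gap $\Delta_{\rm SS}$ stays bounded away from zero (see the appendix), while $\Delta\sim(\log\log n)^2/\log n$.

### C. Limits of the Results

For unknown delays, Theorem 1 shows that the constant $\gamma$ is that of DSSS, but we only bound its value. The gains are Gaussian throughout. The error terms decay slowly, so $L^*$ should be read as a scaling law and not as a numerical design rule.

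## V. Channel Uncertainty Penalty

Let $P_0$ be the law of the noise. Write $\mathbb E_0$ for expectation under $P_0$ and $\mathbb E_x$ for expectation given $X=x$. The channel uncertainty penalty of a signal $x$ is
$$J(x)=I(G,D;Y\mid X=x,S).$$
Expanding $I(X,H;Y|S)$ in two ways gives the standard identity
$$I(X;Y|S)=\mathbb E\|X\|^2-\mathbb EJ(X)-\mathbb E\,{\rm KL}(P_{Y|S}\|P_0).\tag{1}$$

A *test* is a function $T(y,S)\ge0$. It has *excess* at most $\eta$ if $\mathbb E_0e^T\le1+\eta$ for every value of $S$.

**Lemma 3.** Take a countable family of tests whose excesses sum to at most $\eta$, and let $\delta\le1$. Suppose that for every $x$ some member satisfies $J(x)+\mathbb E_xT\ge\delta\|x\|^2$. Then $\Delta\ge\delta-\eta/\rho$.

*Proof.* The supremum $T^*$ of the family has excess at most $\eta$, since $e^{T^*}-1\le\sum_T(e^T-1)$. The variational inequality
$$\mathbb E_Pf\le{\rm KL}(P\|P')+\log\mathbb E_{P'}e^f\tag{2}$$
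shows that the divergence in (1) is at least $\mathbb ET^*-\eta$. Hence $I(X;Y|S)\le(1-\delta)\rho+\eta$. ∎

If $\mathbb E_0e^\Psi\le1$, then $(\Psi-b)^+$ is a test of excess at most $e^{-b}$. The basic example measures the energy in a set $F$ of frequencies. For $0<u\le\frac12$ put
$$\Psi_{F,u}=\sum_{k\in F}\big[u|y_k|^2+\log(1-u)\big].$$
Since $u+\log(1-u)\ge-u^2$,
$$\mathbb E_0e^{\Psi_{F,u}}=1,\qquad \mathbb E_x\Psi_{F,u}\ge u\sum_{k\in F}|x_k|^2-u^2|F|.\tag{3}$$

We use the following conventions.

- A number $\varepsilon\in(0,\frac1{20})$ is fixed while $W\to\infty$. Constants in $O(\varepsilon)$ are absolute. Other error terms may depend on $\varepsilon,\beta,\rho$, but are uniform in $x$.
- For a target $\delta$, a signal $x$ is *settled* if some test in our family gives $J(x)+\mathbb E_xT\ge(1-O(\varepsilon))\delta\|x\|^2$. Either term may suffice alone.
- We write $\phi(u)=\log(1+u)/u=\int_0^1(1+zu)^{-1}dz$. This function is convex and decreasing.

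## VI. Spread Spectrum and FSK Bounds

### A. What Do the Two Modulations Achieve?

For a burst energy $E\ge\rho$ put $t=E/n$ and $\lambda=E^2/n$. Let $\mathbb E_1$ denote expectation in an active DSSS period, and let $\Phi_E(y,S)$ be the log likelihood ratio of such a period against noise. Define
$$T_E=\big(\Phi_E-\log(E/\rho)\big)^+,$$
$$U(E)=\sum_l\log(1+\sigma_l^2E)+{\rm Ent}(D|S),\qquad Q(E)=U(E)+\mathbb E_1T_E,$$
where Ent is entropy. The test $T_E$ has excess at most $\rho/E$.

**Proposition 4.** For every channel,
$$n\big(t-\log(1+t)\big)\le\mathbb E_1\Phi_E\le\lambda,\tag{4}$$
$$E\Delta_{\rm SS}(E)\le\min\{U(E)+\lambda,\ Q(E)+\log2\},\tag{5}$$
$$\Delta_{\rm FSK}\le(1+o(1))(\log\ell)^2/\ell.\tag{6}$$

*Discussion of Proposition 4.* The first bound in (5) is essentially that of [1], and (6) is the on-off calculation for Rayleigh fading, as in [12], [14]. The second bound in (5) is the one the converse will match.

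*Proof of Proposition 4.* The lower bound in (4) holds because the Gaussian law maximizes entropy. By convexity of divergence,
$$\mathbb E_1\Phi_E\le n\,\mathbb E\big[t|H_0|^2-\log(1+t|H_0|^2)\big]\le nt^2=\lambda.$$

By the inequalities of Hadamard and Jensen, $\mathbb E_1J(X)\le U(E)$. The output density relative to $P_0$ is $f=1-\theta+\theta e^{\Phi_E}$. By convexity, its divergence is at most $\theta\lambda$. Since $\mathbb E_0\log f\le0$, the divergence is also at most $\theta\,\mathbb E_1\log f\le\theta(\mathbb E_1T_E+\log2)$. Now (1) gives (5).

For FSK, an active signal has $J=\log(1+A)$. With $\theta=\rho/A$, the output density is
$$f=1-\theta+\frac\theta n\sum_k\frac{e^{A|y_k|^2/(1+A)}}{1+A}.$$
The active frequency has $|Y_k|^2=(1+A)\xi$ with $\xi$ standard exponential. Drop the silent periods as before, and apply Jensen's inequality to the other frequencies. The divergence is then at most
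$$\theta\,\mathbb E\log(1+e^{A\xi}/n)\le\theta\big(\log2+Ae^{-\ell/A}\big).$$
Thus $\Delta_{\rm FSK}\le\log(2+2A)/A+e^{-\ell/A}$. Take $A=\ell/\log\ell$. ∎

Since $\mathbb E_1(-\Phi_E)^+\le1$, we also have
$$U(E)+\big(\mathbb E_1\Phi_E-\log(E/\rho)\big)^+\le Q(E)\le U(E)+\lambda+1.\tag{7}$$
Combining this with (4) and $U(E)\ge\log(1+E)$ gives
$$Q(E)\ge(1-o(1))\max\{U(E),\lambda/2\}\qquad\text{if }E\to\infty,\ t\to0.\tag{8}$$

### B. Can Another Signal Be Harder to Detect?

The next proposition lets us compare every signal with DSSS without evaluating $Q$.

**Proposition 5.** If $\|x\|^2\ge E$, then $\mathbb E_xT_E\ge\mathbb E_1T_E-O(t(1+\lambda))$.

*Proof.* Put $v_k=|y_k|^2$ and $\pi_k(H)=t|H_k|^2/(1+t|H_k|^2)$. Then
$$\Phi_E=\log\mathbb E\Big[\prod_k(1-\pi_k(H))\,e^{\pi_k(H)v_k}\ \Big|\ S\Big].$$
So $T_E$ is a convex nondecreasing function of $v$. A cyclic shift of the frequencies only rotates the phases of the gains, and therefore preserves the law of $H$ given $S$. Hence $T_E$ is shift invariant.

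Let $a_k=|x_k|^2$ and $\xi_k=|Z_k|^2$, and take products of vectors by coordinates. Jensen's inequality over the phases of the noise gives
$$\mathbb E_xT_E\ge\mathbb E\,T_E(\xi+a|H|^2).$$
The right side is convex, nondecreasing and shift invariant in $a$. Averaging over shifts shows that it is at least $\mathbb E\,T_E(\xi+t|H|^2)$.

In an active DSSS period, $v=(1+t|H|^2)\xi$, where $\xi$ is again IID standard exponential and independent of $(H,S)$. Let $\chi$ indicate the event $T_E>0$. Draw $H'$ from the posterior law of $H$ given $(Y,S)$, conditionally independently of $H$. The vector with entries $\chi\,\mathbb E[\pi_k(H')|Y,S]$ is a subgradient of $T_E$ at $v$. Therefore
$$\mathbb E_1T_E-\mathbb E\,T_E(\xi+t|H|^2)\le t\,\mathbb E\sum_kc_k(\xi_k-1),\qquad c_k=\chi\,\pi_k(H')|H_k|^2.$$

The $c_k$ are functions of $\Omega=(S,H,H',\chi)$, which carries little information about $\xi$:
$$I(\xi;\Omega)\le I(Y;H'|H,S)+\log2\le I(Y;H'|S)+\log2\le\lambda+1.$$
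The last step uses $I(Y;H'|S)=I(Y;H|S)\le\mathbb E\,{\rm KL}(P_{Y|H}\|P_0)\le\lambda$.

Apply (2), given $\Omega$, to the terms with $c_k\le\frac12$. Bound each of the other terms by $2c_k^2\xi_k$. This gives
$$\mathbb E\sum_kc_k(\xi_k-1)\le\lambda+1+\mathbb E\sum_kc_k^2(1+2\xi_k).$$
Finally, $c_k\le t|H'_k|^2|H_k|^2$, and each of $|H'_k|^2$, $|H_k|^2$, $\xi_k$ is standard exponential. By Hölder's inequality the last expectation is $O(nt^2)=O(\lambda)$. ∎

We will use the proposition in the following form, which follows from (8). Suppose that $E\to\infty$, $E/n\to0$ and $E\le\|x\|^2\le(1+\varepsilon)E$. Then
$$J(x)\ge(1-O(\varepsilon))U(E)\quad\Longrightarrow\quad J(x)+\mathbb E_xT_E\ge(1-O(\varepsilon))\frac{Q(E)}E\|x\|^2.\tag{9}$$

## VII. Capacity Bounds for Paths of Equal Power

### A. How Peaky Can a Signal Be?

In this subsection the delays are scattered and the powers are arbitrary. The vector $(H_kx_k)_k$ has covariance
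$$K(x)_{kk'}=x_k\bar x_{k'}\,\kappa(k-k'),\qquad \kappa(j)=\frac1M\sum_{\tau=0}^{M-1}\omega^{-j\tau}.$$
For $0<|j|\le n/2$ we have $|\kappa(j)|\le1/(2\beta|j|)$.

A *$\mu$-core* of $x$ is a vector $x'$, obtained by setting some coordinates of $x$ to zero, such that
$$\|x'\|^2\ge(1-\varepsilon)\|x\|^2,\qquad\max_k|x'_k|^2\le\mu,\qquad{\rm tr}\,K(x')^2\le\mu\|x'\|^2.$$

**Proposition 6.** There are $c_1,c_2>0$, depending only on $\varepsilon$ and $\beta$, with the following property. For large $n$ and each $b>0$ there is a function $\Theta_b(y)\ge0$ with $\log\mathbb E_0e^{\Theta_b}\le c_1ne^{-b}$, such that every $x$ satisfies one of the following:

1. $\mathbb E_x\Theta_b\ge c_2\,\ell^{\varepsilon-1}\|x\|^2$.
2. $x$ has a $\mu$-core with $\mu=(1+5\varepsilon)b/\log\ell$.

*Proof.* Choose a constant integer $w$ so large that $\sum_{0<|j|\le n/2}|\kappa(j)|^2\min(1,|j|/w)\le\varepsilon$. A *window* is one of the $n$ cyclic intervals $I$ of $w$ frequencies. Take a finite set $\mathcal N$ of unit vectors in $\mathbb C^w$ such that every unit vector $u'$ has $|\langle u,u'\rangle|^2\ge1-\varepsilon$ for some $u\in\mathcal N$. Define
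$$z_I=\max_{u\in\mathcal N}|\langle u,y_I\rangle|^2,\qquad\Theta_b=\frac1{4w}\sum_I(z_I-b)^+.$$
A union bound gives $\mathbb E_0e^{(z_I-b)^+/2}\le1+|\mathcal N|e^{-b}$. The windows split into $2w$ classes of disjoint windows. Hölder's inequality over the classes gives the moment bound, with $c_1=|\mathcal N|$.

Let $\mu_I$ be the top eigenvalue of $K(x)$ restricted to $I$. Call $I$ *hot* if $\mu_I>\mu_0:=b/((1-3\varepsilon)\log\ell)$. For a hot window, choose $u\in\mathcal N$ close to the top eigenvector. Given $D$, the variable $\langle u,Y_I\rangle$ is $\mathcal{CN}(0,1+V)$, where
$$\mathbb EV\ge(1-\varepsilon)\mu_I,\qquad V\le\|x_I\|^2\le w\mu_I.$$
Thus $V\ge(1-2\varepsilon)\mu_I$ with probability at least $\varepsilon/w$. It follows that
$$\mathbb E_x(z_I-b)^+\ge\frac\varepsilon w(1-2\varepsilon)\mu_I\,e^{-b/((1-2\varepsilon)\mu_I)}\ge\frac{\varepsilon}{2w^2}\,\ell^{\varepsilon-1}\|x_I\|^2.$$
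If the hot windows cover at least a fraction $\varepsilon$ of the energy, the first alternative holds.

Otherwise let $x'$ be $x$ with all hot windows set to zero. Put $a_k=|x'_k|^2$ and $E'=\|x'\|^2$. Every window of $K(x')$ has norm at most $\mu_0$, so $a_k\le\mu_0$. Sum the inequality ${\rm tr}\,K_I^2\le\mu_0\,{\rm tr}\,K_I$ over the windows of $K(x')$. With cyclic distances, this gives
$$\sum_{k,k'}a_ka_{k'}|\kappa(k-k')|^2\big(1-|k-k'|/w\big)^+\le\mu_0E'.$$
By the choice of $w$, the rest of ${\rm tr}\,K(x')^2$ is at most $\varepsilon\mu_0E'$. Since $(1+\varepsilon)\mu_0\le\mu$, the vector $x'$ is a $\mu$-core. ∎

### B. Can a Signal Avoid the Gain Penalty?

For the rest of this section the channel is uniform.

**Proposition 7.** If $x$ has energy $E$ and a $\mu$-core, then
$$I(G;Y\mid D,X=x)\ge(1-\varepsilon)\,E\,\phi(E/L+\mu).$$

*Proof.* Discard the outputs outside the core $x'$. Put $a_k=|x'_k|^2$ and $E'=\|x'\|^2$, and define
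$$r(\tau)=\frac1{E'}\sum_ka_k\omega^{k\tau}.\tag{10}$$
The remaining information is $\mathbb E\log\det(I+B)$, where $B=(E'/L)\,(r(d-d'))_{d,d'\in D}$. We have ${\rm tr}\,B=E'$. Two distinct positions both lie in $D$ with probability at most $L^2/M^2$, so
$$\mathbb E\,{\rm tr}\,B^2\le\frac{E'^2}L+\frac{E'^2}{M^2}\sum_{0\le d,d'<M}|r(d-d')|^2=\frac{E'^2}L+{\rm tr}\,K(x')^2.$$
Write $\log\det(I+B)=\sum_j\nu_j\phi(\nu_j)$ in terms of the eigenvalues of $B$. Jensen's inequality with weights $\nu_j/E'$ gives the lower bound $E'\phi(E'/L+\mu)$. ∎

### C. Can a Signal Avoid the Delay Penalty?

Put
$$\Lambda=\log(en/L),\qquad s=L\Lambda,\qquad E_*=\sqrt{ns},\qquad\delta_S=\sqrt{s/n},\qquad\delta_F=(\log\ell)^2/\ell.$$
Then $s\ge\ell$, $\delta_SE_*=s$ and $E_*/L=\sqrt{\Lambda e^{\Lambda-1}}$. Let $\mathcal I=[E_*/24,\,24E_*]$.

**Proposition 8.** Suppose $\Lambda\to\infty$. There is a family of tests of total excess at most $1/n$ with the following property. If $x$ has energy in $\mathcal I$ and a $3\Lambda$-core, then either some test has $\mathbb E_xT\ge\Lambda s$, or
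$$I(D;Y\mid X=x)\ge{\rm Ent}(D)-(\varepsilon+o(1))s.$$

*Discussion of Proposition 8.* To hide the delays, a signal must resemble many of its own shifts. Its energy then concentrates on a small set of frequencies with a short description, where an energy test finds it.

*Proof of Proposition 8.* Keep the notation of (10), and put
$$\zeta^2=\frac\varepsilon{4\Lambda},\qquad m=\lceil\Lambda^4\rceil,\qquad j=\lceil288\,\zeta^{-2}\log(2m)\rceil,\qquad u=\Lambda^2\delta_S.$$
Note that $u\to0$. Each list of $j$ pairs $(\tau_h,\alpha_h)\in\mathbb Z_n\times\{\pm1,\pm i\}$ defines
$$\hat p_k=\frac1j\sum_{h=1}^j{\rm Re}(\alpha_h\omega^{k\tau_h}),\qquad F=\{k:\hat p_k\ge\zeta/6\}.$$
Our family consists of the tests $(\Psi_{F,u}-j\log(4n)-\ell)^+$, one for each list. Let $\Xi=\{\tau:|r(\tau)|\ge\zeta\}$.

*Many large lags.* Suppose $|\Xi|\ge m$. Take $m$ lags from $\Xi$, and for each choose $\alpha_\tau\in\{\pm1,\pm i\}$ with ${\rm Re}(\alpha_\tau r(\tau))\ge\zeta/2$. Let $p_k$ be the average of ${\rm Re}(\alpha_\tau\omega^{k\tau})$ over these lags. Then
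$$|p_k|\le1,\qquad\sum_ka_kp_k\ge\zeta E'/2,\qquad\sum_kp_k^2\le n/m.$$
So the set $\{p_k\ge\zeta/4\}$ carries energy at least $\zeta E'/4$, and the set $\{p_k>\zeta/12\}$ has at most $144n/(\zeta^2m)$ elements.

Draw a list by sampling $j$ of the $m$ pairs independently. By Hoeffding's inequality [21], $|\hat p_k-p_k|\ge\zeta/12$ has probability at most $2e^{-j\zeta^2/288}\le1/m$. By Markov's inequality, for some list these exceptional frequencies number at most $3n/m$ and carry energy at most $3E'/m$. For that list,
$$|F|\le\frac{147n}{\zeta^2m},\qquad\sum_{k\in F}a_k\ge\frac{\zeta E'}8.$$
By (3), the mean of the corresponding test is at least
$$\frac{u\zeta E'}8-\frac{147s}{\zeta^2}-j\log(4n)-\ell.$$
The first term has order $\Lambda^{3/2}s$. The others are $O(s\Lambda\log\Lambda)$, because $\ell\le s$. So the mean exceeds $\Lambda s$ for large $W$.

*Few large lags.* Suppose $|\Xi|<m$. The matched filter of the core is
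$$\hat G(\tau)=\frac1{E'}\sum_k\bar x'_kY_k\omega^{k\tau}.$$
Given $D$, it is a centered circular Gaussian variable with variance
$$\frac1L\sum_{d\in D}|r(\tau-d)|^2+\frac1{E'}.$$
Form the list $\mathcal L=\{0\le\tau<M:|\hat G(\tau)|^2\ge\varepsilon/L\}$. At a true delay the variance is at least $1/L$, so $\mathbb E|D\setminus\mathcal L|\le\varepsilon L$.

To bound the size of the list, put $V_\tau=\sum_{d\in D}|r(\tau-d)|^2\,\mathbf 1\{\tau-d\notin\Xi\}$. Its terms are at most $\zeta^2$. By Parseval's identity,
$$\mathbb EV_\tau\le\frac LM\cdot\frac{n\sum_ka_k^2}{E'^2}\le\frac{3\Lambda L}{\beta E'}=O\big(\sqrt\Lambda\,e^{-\Lambda/2}\big).$$
Exponential moments of a sum sampled without replacement are at most those of a sum sampled with replacement [21, Theorem 4]. The Chernoff bound therefore gives
$$\Pr(V_\tau\ge3\zeta^2)\le\big(e\,\mathbb EV_\tau/(3\zeta^2)\big)^3\le e^{-\Lambda}.$$
If $\tau\notin D+\Xi$ and $V_\tau<3\zeta^2$, the variance of $\hat G(\tau)$ is at most $4\zeta^2/L$. In that case $\tau$ enters the list with probability at most $e^{-\Lambda}$. Hence
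$$\mathbb E|\mathcal L|\le L\Lambda^4+2Me^{-\Lambda}\le L(\Lambda^4+1).$$

Describe $D$ by giving $|D\cap\mathcal L|$, then $D\cap\mathcal L$, then $D\setminus\mathcal L$. For $k\le L$ we have $\log\binom Nk\le k\log(1+N/L)+L$. Thus
$${\rm Ent}(D\mid Y,X=x)\le3L+L\log(2+\Lambda^4)+\varepsilon L\Lambda=(\varepsilon+o(1))s.\qquad∎$$

### D. Proof of Theorem 1

By passing to subsequences, we may assume that $\Lambda$ is bounded or tends to infinity.

*The target.* If $\Lambda$ is bounded, put $\delta=\delta_F$. If $\Lambda\to\infty$, put
$$q=\inf_{E\in\mathcal I}\frac{Q(E)}E,\qquad\delta=\min\{q,\delta_F\}.$$
In the second case, for $E=zE_*\in\mathcal I$, we have $t\to0$, $\lambda=z^2s$ and
$$L\log(1+E/L)=(\tfrac12+o(1))s,\qquad{\rm Ent}(D)=\log\tbinom ML=(1+o(1))s.$$
So $U(E)=(h+o(1))s$, with $h=\frac12$ for known delays and $h=\frac32$ for unknown delays. By (8), and by (7) at $z=\sqrt h$,
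$$\tfrac12-o(1)\le q/\delta_S\le2\sqrt h+o(1).\tag{11}$$
In both cases, for large $W$,
$$\tfrac13\min\{\delta_S,\delta_F\}\le\delta\le\min\{3\delta_S,\delta_F\}.$$
Proposition 4 gives
$$\Delta\le\min\{\Delta_{\rm SS},\Delta_{\rm FSK}\}\le(1+o(1))\delta.\tag{12}$$

*The tests.* We use the following family.

- (a) $\Theta_{b_1}$, with $b_1=\ell+\Lambda+\log\ell$. Its excess is $O(L/(n\ell))$.
- (b) $(\Theta_{b_2}-c_1L/\ell-\ell)^+$, with $b_2=\Lambda+\log\ell$. Its excess is at most $1/n$.
- (c) $(\Psi_{\mathbb Z_n,4\delta}-\ell)^+$. Its excess is at most $1/n$.
- (d) If $\Lambda\to\infty$, the tests of Proposition 8.
- (e) If $\Lambda\to\infty$, the tests $T_{E_i}$ for the points $E_i=(1+\varepsilon)^iE_*/24$ in $\mathcal I$. Their total excess is $O(1/E_*)$.

The total excess is $o(\min\{\delta_S,\delta_F\})=o(\delta)$. We now settle every $x$ according to its energy $E=\|x\|^2$.

*Low energy: $E<\max\{L,\ell^2\}$.* Since $\ell^{\varepsilon-1}/\delta_F\to\infty$, test (a) settles $x$ unless it has a $\mu$-core with $\mu=(1+5\varepsilon)b_1/\log\ell$. In that case we apply Proposition 7.

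If $L\ge n^{1-\varepsilon}$, then $E/L+\mu\le(1+O(\varepsilon))\ell/\log\ell$, so $J(x)\ge(1-O(\varepsilon))\delta_FE$. If $L<n^{1-\varepsilon}$, then $E/L+\mu\le2\ell^2$, so $J(x)\ge E/\ell^2\ge3\delta_SE$.

*High energy: $E>24E_*$.* By (3), test (c) has mean at least $4\delta E-16\delta^2n-\ell$. Here $16\delta^2n\le48\delta E_*\le2\delta E$, and $\delta E\ge8\min\{s,\delta_FE_*\}\ge\ell$. So the mean is at least $\delta E$.

*Intermediate energy.* If the first alternative of Proposition 6 holds for $b_2$, test (b) has mean at least
$$c_2\ell^{\varepsilon-1}E-(c_1+1)E/\ell\ge\delta E.$$
Otherwise $x$ has a $3\Lambda$-core, and its gain penalty is at least $(1-\varepsilon)E\,\phi(E/L+3\Lambda)$. Three cases remain.

- If $\Lambda$ is bounded, the argument of $\phi$ is bounded, and $x$ is settled.
- If $\Lambda\to\infty$ and $E<E_*/24$, then $\phi(E/L+3\Lambda)\ge\phi(E_*/(20L))=(10+o(1))\delta_S$, and $x$ is settled.
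- If $\Lambda\to\infty$ and $E\in\mathcal I$, the gain penalty is at least $(1-\varepsilon-o(1))L\log(1+E/L)$. With unknown delays, $J(x)$ is the sum of the gain penalty and $I(D;Y|X=x)$. By Proposition 8, either a test in (d) has mean at least $\Lambda s\ge\delta E$, or $J(x)\ge(1-O(\varepsilon))U(E)$. In the latter event, (9) at the largest $E_i\le E$ settles $x$.

Lemma 3 now gives $\Delta\ge(1-O(\varepsilon))\delta$. Since $\varepsilon$ is arbitrary, this and (12) prove Part 1, and show that $\Delta=(1+o(1))\delta$.

*The constants.* If $\Lambda$ is bounded, $\delta_S$ is bounded below and the minimum in Part 2 is $\delta_F$. Otherwise (11) gives the general range of $\gamma$, and the upper bounds $\sqrt2$ and $\sqrt6$.

If also $L\to\infty$, then $\log(E/\rho)=O(\ell)=o(s)$ on $\mathcal I$. So (7) gives $Q(E)\ge U(E)+\mathbb E_1\Phi_E-o(s)$. For unknown delays, (4) yields
$$q/\delta_S\ge\min_z\big(\tfrac3{2z}+\tfrac z2\big)-o(1)=\sqrt3-o(1).$$
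For known delays, the appendix shows that $\mathbb E_1\Phi_E\ge\lambda-o(s)$. This yields
$$q/\delta_S\ge\min_z\big(\tfrac1{2z}+z\big)-o(1)=\sqrt2-o(1).\qquad∎$$

## VIII. Capacity Bounds for Arbitrary Powers

### A. How Much Can Any Signal Gain over Spread Spectrum?

*Proof of Theorem 2, Part 1: the upper bound.* The case $N=0$ is trivial. For $N\ge1$, expand $\mathbb E_1J(X)$ by the chain rule in three steps.

1. The delays of the $N$ strongest paths contribute at most $N\ell$.
2. The response of the other paths contributes at most its received energy $R(N)E$. To see this, condition on the strong gains. They are independent of that response, so the information can only increase.
3. The $N$ strong gains then contribute at most $N\log(1+E/N)$.

As in Proposition 4, the output divergence is at most $\theta\lambda$. Hence
$$\Delta_{\rm SS}(E)\le R(N)+\frac{N\ell+N\log(1+E/N)}E+\frac En.$$
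Take $E=\sqrt{nN\ell}$.

*The lower bound.* Since $I(X;Y)\le I(X;Y|D)$, it suffices to treat fixed delays. Let $100\delta$ be the minimum that appears on the left side of the theorem, and put $t=40\delta\ell\le0.4$. Note that $100\delta\ge(n\ell)^{-1/2}$.

Put $f_k=(\sigma_l\omega^{kD_l})_l\in\mathbb C^L$. For a vector $a$ of nonnegative energies, define
$$B_a=\sum_ka_kf_kf_k^*,\qquad J(a)=\log\det(I+B_a),\qquad m_k(a)=f_k^*(I+B_a)^{-1}f_k.$$
For $a_k=|x_k|^2$, this $J(a)$ is the penalty $J(x)$, and $m_k(a)$ is the error in estimating $H_k$. The function $J$ is concave and nondecreasing, with gradient $(m_k)_k$. Each $m_k$ is nonincreasing. Adding energy $u$ at frequency $k$ increases $J$ by $\log(1+um_k)$. Also
$$\sum_ka_km_k(a)={\rm tr}\,B_a(I+B_a)^{-1}\le J(a).\tag{13}$$

A *fingerprint* is a list of $j\ge1$ frequencies. It defines the vector $b$ that places energy $1/(8\delta)$ on each entry of the list, and the set $F=\{k:m_k(b)\le8\delta\}$. For each fingerprint, take the test $(\Psi_{F,t}-3j\ell)^+$. The total excess is at most $\sum_jn^jn^{-3j}\le2/n^2$.

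Let $x$ have energy $E$, and suppose that $J(a)<\delta E$. By (13), the set $F_0=\{k:m_k(a)\le2\delta\}$ carries energy at least $E/2$.

Build a fingerprint greedily. Start from $b=0$, and while some $k\in F_0$ has $m_k(b)>8\delta$, append it. After $j$ steps,
$$j\log2\le J(b)\le J(a+b)\le J(a)+\sum_kb_km_k(a)\le\delta E+j/4.$$
So the process stops with $1\le j\le3\delta E$, and then $F\supseteq F_0$.

We claim that $t|F|\le E/4$. Suppose otherwise. Let $\Pi$ project onto the kernel of $B_b$, which has codimension at most $j$. For $k\in F$ we have $\|\Pi f_k\|^2\le m_k(b)\le8\delta$. Every $B\succeq0$ satisfies ${\rm tr}\,B(I+B)^{-1}\le j+{\rm tr}\,\Pi B$. Applying this to $B_{t\mathbf 1_F}$ gives
$$\frac1{|F|}\sum_{k\in F}m_k(t\mathbf 1_F)\le\frac j{t|F|}+8\delta\le20\delta.$$
Placing energy $t$ on every frequency can only reduce these errors. The delays are distinct, so $B_{t\mathbf 1}=nt\,{\rm diag}(\sigma_l^2)$. Hence
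$$\sum_l\frac{\sigma_l^2}{1+nt\sigma_l^2}\le20\delta.$$
Let $N$ be the number of paths with $nt\sigma_l^2\ge1$. The left side is at least $N/(2nt)+R(N)/2$. Therefore $R(N)\le40\delta$ and $\sqrt{N/(n\ell)}\le40\delta$. Their sum is below $100\delta$, which contradicts the definition of $\delta$ and proves the claim.

By (3), the test of this fingerprint has mean at least
$$tE/2-t^2|F|-3j\ell\ge tE/4-9\delta E\ell=\delta E\ell\ge\delta E.$$
Lemma 3 gives $\Delta\ge\delta-2/(\rho n^2)\ge\frac{100}{101}\delta$ for $n\ge n_0(\rho)$. The last assertion of Part 1 follows by comparing the two bounds and using $\Delta_{\rm SS}\le1$. ∎

### B. When Is Spread Spectrum Optimal?

*Proof of Theorem 2, Part 2.* By (5), $\Delta\le\Delta_{\rm SS}\le\Gamma$. It remains to show that $\Delta\ge(1-o(1))\delta$ for $\delta=\max\{\Delta_{\rm SS},\Gamma/3\}$. We have $\delta=o(1/\ell)$, and Part 1 gives $\delta\ge(n\ell)^{-1/2}/101$.

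Put $E_0=\delta^{-1}\log(1/\delta)$. Use the tests $\Theta_{2\ell}$ and $(\Psi_{\mathbb Z_n,4\delta}-\ell)^+$, together with $T_{E_i}$ for the points $E_i=(1+\varepsilon)^iE_0\le n\sqrt\delta$, $i\ge0$. The total excess is $O(1/n+1/E_0)=o(\delta)$. By (5) and (8), $Q(E_i)/E_i\ge(1-o(1))\delta$.

Let $x$ have energy $E$. If $E\le E_0$, then $J(x)\ge\log(1+E)\ge\delta E$. If $E\ge n\sqrt\delta$, the energy test has mean at least $4\delta E-16\delta^2n-\ell\ge\delta E$.

In the remaining range we may assume that $J(x)<\delta E$. By Proposition 6 we may also assume that $x$ has an $\ell$-core $x'$, of energy $E'$. Put
$$g_\tau=(x'_k\omega^{-k\tau})_k,\qquad B_l=\sum_{i<l}\sigma_i^2g_{D_i}g_{D_i}^*,\qquad z_l=\frac{g_{D_l}^*B_l(I+B_l)^{-1}g_{D_l}}{E'}\in[0,1].$$
Adding the paths one at a time in the determinant gives
$$J(x)\ge J(x')=\sum_l\mathbb E\log\big(1+\sigma_l^2E'(1-z_l)\big)\ge\sum_l(1-\mathbb Ez_l)\log(1+\sigma_l^2E').$$
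Given the earlier delays, $D_l$ is uniform on at least $M/2$ values. Also $\sum_{\tau\in\mathbb Z_n}g_\tau g_\tau^*=n\,{\rm diag}(|x'_k|^2)\preceq n\ell I$. Hence
$$\mathbb Ez_l\le\frac{2n\ell}{ME'}\,\mathbb E\,{\rm tr}\,B_l(I+B_l)^{-1}\le\frac{2\ell J(x)}{\beta E'}\le\frac{4\ell\delta}\beta=o(1).$$
So $J(x)\ge(1-O(\varepsilon))U(E)$, and (9) settles $x$. Lemma 3 completes the proof. ∎

## IX. Conclusion

A wideband signal loses rate by revealing the channel and by being distinguishable from noise. On the uniform channel, the best compromise is made either by spreading over the whole band or by sending a single tone. For general powers and delays, the loss is set by the number of significant paths, and spreading comes within a logarithmic factor of the best signal.

The exact gap for clustered delays with unequal powers is not determined here. Signals intermediate between the two modulations may be useful on such channels, within the limit set by Theorem 2.

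## Appendix

*The output divergence with known delays.* Consider the uniform channel with $\Lambda\to\infty$ and $E\in\mathcal I$. In an active DSSS period,
$$\mathbb E_1\Phi_E=n\,\mathbb E\big[t|H_0|^2-\log(1+t|H_0|^2)\big]-I(G;Y|D).$$
The first term is at least $\lambda(1-2t)$.

Write $G=G'+G''$, with independent Gaussian parts of variance $(1-\varepsilon)/L$ and $\varepsilon/L$ per path. Let $H'$ be the response of $G'$. For $v,v'\ge1$, the divergence between $\mathcal{CN}(0,v)$ and $\mathcal{CN}(0,v')$ is at most $(v-v')^2$. Therefore
$$I(G;Y|D)\le I(G;G')+I(G;Y|G',D)\le L\log\frac1\varepsilon+\lambda\,\mathbb E\big(|H_0|^2-|H'_0|^2\big)^2.$$
The last expectation equals $2\varepsilon$. Since $L=o(s)$, $\lambda=O(s)$ and $\varepsilon$ is arbitrary, $\mathbb E_1\Phi_E\ge\lambda-o(s)$.

*Spread spectrum on the uniform channel with $L=M$.* Here $J(x)=\log\det(I+K(x))$, and
$$\mathbb E_1{\rm tr}\,K(X)^2\le2t^2n\sum_j|\kappa(j)|^2\le2tE/\beta.$$
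Jensen's inequality, as in Proposition 7, gives $\Delta_{\rm SS}(E)\ge\phi(2t/\beta)$. This is bounded away from zero for $t\le1$. For $t\ge1$,
$$I(X;Y|S)\le\theta\log(e/\theta)+\theta n\log(1+t)\le(\log2+o(1))\rho.$$
So $\Delta_{\rm SS}$ is bounded away from zero.
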